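\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}{Remark}[section]

\def\rr{\mathbb{R}}
\def\th{\theta}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\al{\alpha}
\def\si{\sigma}
\def\ga{\gamma}
\def\de{\delta}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\title[A Zoll-type construction of Lorentzian metrics]{A Zoll-type construction of Lorentzian metrics with refocusing timelike geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In anti-de Sitter space the timelike geodesics issuing from an event meet again after proper time $\pi$. We show that this property does not force constant curvature in any dimension, so that the Lorentzian analogue of Blaschke's wiedersehen conjecture is false. The counterexamples are explicit and depend on a free function. They are geodesically complete, and they can be chosen real-analytic, arbitrarily close to anti-de Sitter space and without Killing fields. The main step is to show that the Hamiltonians of a confocal time slicing commute with each other, which allows an odd change of the lapse. In the other signatures the model spaces are rigid to first order.
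\end{abstract}

\maketitle

\section{Introduction}

Blaschke's wiedersehen conjecture asserts that a complete simply connected Riemannian manifold is a round sphere if the first conjugate point along every geodesic lies at distance $\pi$. It was proved by Green \cite{green} for surfaces, and in higher dimensions through the work of Berger, Kazdan, Weinstein and Yang, see \cite{besse,weinstein,yang}. Closedness of all geodesics is a weaker condition: Zoll \cite{zoll} found that it holds for the metrics
\begin{align}\label{zoll}
(1+\varphi(\cos r))^2dr^2+\sin^2r\,d\vartheta^2
\end{align}
whenever $\varphi$ is odd, $|\varphi|<1$ and $\varphi(1)=0$.

In Lorentzian geometry the role of the sphere is taken by anti-de Sitter space. Its timelike geodesics through an event $x$ have no conjugate points before proper time $\pi$, and at time $\pi$ they all pass through one event $\si(x)$. We call a metric with this property \emph{timelike wiedersehen}. The Lorentzian form of Blaschke's problem asks whether such a metric must have constant curvature.

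The closest earlier work concerns surfaces. Mounoud and Suhr \cite{mounoud-suhr} constructed Lorentzian M\"obius strips of non-constant curvature whose spacelike geodesics are all closed, and in dimension two a change of sign turns these geodesics into timelike ones. Their construction relies on a Killing field. The periodicity and refocusing of light rays is a different, conformally invariant, question, for which we refer to \cite{guillemin,bauermeister}. We know of no earlier treatment of the timelike problem in dimension at least three.

In this paper we answer the question negatively in every dimension $n\geq 2$. We write the anti-de Sitter metric as $-N^2d\th^2+h_\th$, where the level sets of $\th$ are confocal quadrics, Proposition \ref{prop-coord}, and replace it by
\begin{align*}
g_\psi=-\psi(\th)^2N^2d\th^2+h_\th,\qquad \psi-1\ \text{odd and $\pi$-periodic}.
\end{align*}
The Hamiltonians which move a free particle across the different slices commute, Proposition \ref{prop-comm}. Hence the contributions of $\psi-1$ at the times $\th$ and $-\th$ cancel exactly, Proposition \ref{prop-refocus}. The metrics $g_\psi$ are complete, Proposition \ref{prop-complete}. They have non-constant curvature, Proposition \ref{prop-curv}, and for suitable data they have no Killing fields, Proposition \ref{prop-killing}. These results are collected in Theorem \ref{thm-main}. The last section shows that rigidity is restored by a lower Ricci bound, Proposition \ref{prop-ricci}, and, to first order, in the other signatures, Proposition \ref{prop-inf}.

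The method has two classical sources. The cancellation of an odd function is Zoll's. His perturbation in \eqref{zoll} is odd under the antipodal map, and by Green's theorem it destroys refocusing. Ours is odd under time reflection and invariant under $\si$. The second source is the separation of variables of Jacobi and St\"ackel, cf. \cite{kalnins}, which takes the place of rotational symmetry. Separable metrics were used to study Riemannian surfaces with closed geodesics by Kiyohara \cite{kiyohara}.

\subsubsection*{Outlook}
We do not classify timelike wiedersehen metrics. We also do not know whether Proposition \ref{prop-inf} has a non-linear counterpart, for instance whether de Sitter space of dimension at least three is characterised by the refocusing of its spacelike geodesics.

\section{Basic facts about refocusing and some background on commuting Hamiltonians}

Throughout, $n=d+1\geq2$, and Lorentzian metrics have signature $(-,+,\dots,+)$.

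\subsection{Wiedersehen metrics}
For a tangent vector $v$ let $\ga_v$ be the geodesic with $\ga_v'(0)=v$. A time-oriented Lorentzian manifold $M$ is \emph{timelike wiedersehen} if its timelike geodesics are complete and there is an isometry $\si$ of $M$ such that, for every future-directed unit timelike vector $v$,
\begin{itemize}
\item[(W1)] $\ga_v'(\pi)=d\si(v)$,
\item[(W2)] no $\tau\in(0,\pi)$ is conjugate to $0$ along $\ga_v$.
\end{itemize}
By (W1), all such geodesics starting at $x$ pass through $\si(x)$.

The normal bundle of a timelike geodesic is positive definite. In a parallel orthonormal frame the Jacobi equation reads $z''+R(\tau)z=0$, where $R$ is a symmetric $d\times d$ matrix and $\tr R=\Ric(\ga',\ga')$. Condition (W1) implies that every solution with $z(0)=0$ vanishes at $\pi$.

\begin{lem}\label{lem-index}
Let $R_s(\tau)$, $s\in[0,1]$, $\tau\in[0,\pi]$, be a continuous family of symmetric $d\times d$ matrices. Suppose that for each $s$ all solutions of $z''+R_sz=0$ with $z(0)=0$ vanish at $\pi$. If $(0,\pi)$ contains no point conjugate to $0$ for $s=0$, then the same holds for all $s$.
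\end{lem}

\begin{proof}
The Dirichlet eigenvalues of $-d^2/d\tau^2-R_s$ on $[0,\pi]$ depend continuously on $s$. The eigenvalue $0$ has multiplicity exactly $d$ for every $s$, so the number of negative eigenvalues is constant. By the Morse index theorem it is the number of conjugate points in $(0,\pi)$, counted with multiplicity.
\end{proof}

\subsection{Anti-de Sitter space}\label{sec-ads}
We use the scalar product
\begin{align*}
\langle X,X\rangle=-X_+^2-X_-^2+X_1^2+\dots+X_d^2
\end{align*}
on $\rr^{2,d}$. The quadric $Q=\{\langle X,X\rangle=-1\}$ has constant curvature $-1$, and \emph{anti-de Sitter space} is its universal cover. The unit timelike geodesics of $Q$ are the curves $X\cos\tau+V\sin\tau$, and $R=\mathrm{Id}$ along them. Every Killing field on a simply connected manifold that is mapped to $Q$ by a local isometry is the pull-back of an element of $\mathfrak{so}(2,d)$. For these standard facts see \cite{oneill}.

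\subsection{Commuting Hamiltonians}
We denote the Hamiltonian vector field of a function $K$ by $\xi_K$.

\begin{lem}\label{lem-flow}
Let $K_\th$, $\th\in\rr$, be a smooth family of pairwise Poisson commuting functions on a symplectic manifold, and let $\psi$ be a smooth function on $\rr$. Put $A_{a,b}=\int_a^b\psi(\th)K_\th\,d\th$, and suppose that all the fields $\xi_{A_{a,b}}$ are complete. Then the evolution of $dz/d\th=\psi(\th)\xi_{K_\th}(z)$ from $\th=a$ to $\th=b$ is the time-one map $\phi_{a,b}$ of $\xi_{A_{a,b}}$.
\end{lem}

\begin{proof}
The fields $\xi_{A_{a,b}}$ commute, so $\phi_{a,b+t}=\phi_{b,b+t}\circ\phi_{a,b}$. Differentiation at $t=0$ gives $\partial_b\phi_{a,b}=\psi(b)\xi_{K_b}\circ\phi_{a,b}$, and $\phi_{a,a}$ is the identity.
\end{proof}

\section{Zoll-type constructions}\label{sec-zoll}

Let $N_\th$ be a smooth family of positive functions and $h_\th$ a smooth family of Riemannian metrics on $\rr^d$. For $\mu\in\rr$ define functions on $T^*\rr^d$ by
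\begin{align}\label{k}
k_\th(y,p)=N_\th(y)^2\big(\mu+h_\th^{-1}(p,p)\big).
\end{align}
We call the data \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(A1)] $N_\th$ and $h_\th$ are even and $\pi$-periodic in $\th$, and invariant under $y\mapsto-y$.
\item[(A2)] For some $\de>0$,
\begin{align*}
N_\th^2\geq1+\de|y|^2,\qquad \frac{\de\,|dy|^2}{1+|y|^2}\leq h_\th\leq\de^{-1}|dy|^2.
\end{align*}
\item[(A3)] $\{k_\th,k_{\th'}\}=0$ for all $\th,\th'$ and $\mu$.
\end{itemize}
For a smooth, positive, $\pi$-periodic function $\psi$ we consider the metric
\begin{align}\label{gpsi}
g_\psi=-\psi(\th)^2N_\th^2\,d\th^2+h_\th
\end{align}
on $\rr\times\rr^d$, time-oriented by $\partial_\th$. We write $g_1$ for the case $\psi\equiv1$. By (A1), the map
\begin{align}\label{sigma}
\si(\th,y)=(\th+\pi,-y)
\end{align}
is an isometry of every $g_\psi$.

\subsection{Completeness}
The geodesic Hamiltonian $H$ is given by
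\begin{align*}
2H=-\frac{p_\th^2}{\psi^2N^2}+h_\th^{-1}(p,p).
\end{align*}
Consider a geodesic with $2H=-\mu$. It lies in the zero set of
\begin{align*}
N^2(2H+\mu)=k_\th-p_\th^2/\psi^2,
\end{align*}
where the Hamiltonian field of this function equals $2N^2\xi_H$. With $z=(y,p)$ we therefore have
\begin{align}\label{geod}
\dot z=\frac{1}{2N^2}\,\xi_{k_\th}(z),\qquad
\dot\th=-\frac{p_\th}{\psi^2N^2},\qquad
p_\th^2=\psi^2k_\th(z).
\end{align}

\begin{prop}\label{prop-complete}
For admissible data the metric $g_\psi$ is geodesically complete.
\end{prop}

\begin{proof}
By \eqref{geod} and (A3), for each fixed $\th'$ the function $k_{\th'}(z)$ is constant along the geodesic. Hence $p_\th^2=\psi(\th)^2k_\th(z(0))$. The right hand side is periodic in $\th$, so $p_\th$ is bounded. Since $N\geq1$, both $\dot\th$ and
\begin{align*}
h_\th(\dot y,\dot y)=-\mu+\frac{p_\th^2}{\psi^2N^2}
\end{align*}
are bounded. Now (A2) gives $|\dot y|\leq C(1+|y|)$. On a bounded parameter interval the velocity thus stays in a compact subset of the tangent bundle, and the geodesic can be continued.
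\end{proof}

\subsection{Refocusing}
Along a future-directed timelike geodesic $\th$ increases strictly, so we may use it as the parameter. Write $\mu=m^2$ with $m>0$, and put
\begin{align*}
K_\th(y,p,m)=N_\th(y)\sqrt{m^2+h_\th^{-1}(p,p)}.
\end{align*}
Then $p_\th=-\psi K_\th$, and the proper time satisfies $\dot\tau=m$. Equations \eqref{geod} become
\begin{align}\label{reduced}
\frac{dz}{d\th}=\psi\,\xi_{K_\th}(z),\qquad
\frac{d\tau}{d\th}=\frac{\psi\, mN^2}{K_\th}=\psi\,\frac{\partial K_\th}{\partial m},\qquad
\frac{dm}{d\th}=0.
\end{align}
This is the Hamiltonian system of $\psi(\th)K_\th$ on the space $\mathcal P$ of quadruples $(y,p,\tau,m)$ with $m>0$, where $m$ is the momentum conjugate to $\tau$.

\begin{prop}\label{prop-refocus}
Suppose that the data are admissible and that $g_1$ is timelike wiedersehen with the isometry \eqref{sigma}. If $\psi-1$ is odd, then $g_\psi$ is timelike wiedersehen with the same isometry.
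\end{prop}

\begin{proof}
The functions $K_\th$ do not depend on $\tau$. By (A3) they therefore commute on $\mathcal P$. Each of the integrals $A_{a,b}$ of Lemma \ref{lem-flow} commutes with $K_0$ and with $m$. By (A2), fixing the values of $K_0$ and $m$ confines $(y,p)$ to a compact set, on which the $\tau$-component of $\xi_{A_{a,b}}$ is bounded. So these fields are complete.

By Lemma \ref{lem-flow}, the evolution of \eqref{reduced} from $\th=a$ to $\th=a+\pi$ is the time-one map of
\begin{align*}
\int_a^{a+\pi}\psi(\th)K_\th\,d\th=\int_a^{a+\pi}K_\th\,d\th.
\end{align*}
The two integrals agree because $(\psi(\th)-1)K_\th$ is odd and $\pi$-periodic in $\th$. The evolution over this interval is thus the same as for $g_1$. By assumption it is
\begin{align*}
(y,p,\tau,m)\mapsto(-y,-p,\tau+\pi,m).
\end{align*}
The remaining momentum $p_\th=-\psi K_\th$ takes the same value at both ends, by (A1). This proves (W1) for $g_\psi$.

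The argument applies to all the functions $\psi_s=1+s(\psi-1)$, $s\in[0,1]$. Fix initial values $(a,y,p)$ and $m=1$. The corresponding geodesics of $g_{\psi_s}$, and their Jacobi operators in parallel frames, depend continuously on $s$. Lemma \ref{lem-index} now gives (W2).
\end{proof}

\section{From anti-de Sitter space to wiedersehen metrics}

\subsection{The construction}
Fix $\ep_1,\dots,\ep_d\in(-1,1)$, and put
\begin{align*}
c=\cos2\th,\qquad w_j=1+\ep_jc,\qquad
\rho_\pm=\Big(1+\sum_j(1\pm\ep_j)y_j^2\Big)^{1/2}.
\end{align*}
We define $X:\rr\times\rr^d\to\rr^{2,d}$ by
\begin{align}\label{X}
X_+=\rho_+\cos\th,\qquad X_-=\rho_-\sin\th,\qquad X_j=\sqrt{w_j}\,y_j .
\end{align}
Since
\begin{align}\label{wj}
(1+\ep_j)\cos^2\th+(1-\ep_j)\sin^2\th=w_j,
\end{align}
the map $X$ takes values in $Q$. It satisfies $X\circ\si=-X$.

\begin{prop}\label{prop-coord}
The pull-back of the metric of $Q$ by $X$ is $g_1=-N_\th^2d\th^2+h_\th$, where
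\begin{equation}\label{Nh}
\begin{aligned}
N_\th^2&=1+\sum_j\frac{1-\ep_j^2}{w_j}\,y_j^2,\\
h_\th&=\sum_jw_j\,dy_j^2-\cos^2\th\,d\rho_+^2-\sin^2\th\,d\rho_-^2.
\end{aligned}
\end{equation}
These data satisfy \emph{(A1)} and \emph{(A2)}.
\end{prop}

\begin{proof}
We have $\rho_\pm\partial_j\rho_\pm=(1\pm\ep_j)y_j$ and $w_j'=-2\ep_j\sin2\th$. Hence
\begin{align*}
\langle\partial_\th X,\partial_jX\rangle=2\ep_jy_j\sin\th\cos\th+\tfrac12w_j'y_j=0,
\end{align*}
and
\begin{align*}
-\langle\partial_\th X,\partial_\th X\rangle
=1+\sum_j\Big(1-\ep_jc-\frac{\ep_j^2(1-c^2)}{w_j}\Big)y_j^2=N_\th^2 .
\end{align*}
The formula for $h_\th$ is immediate from \eqref{X}. Both $N_\th$ and $h_\th$ depend on $\th$ only through $c$, and they are even in $y$. This gives (A1).

By the Cauchy--Schwarz inequality,
\begin{align*}
d\rho_\pm^2\leq(1-\rho_\pm^{-2})\sum_j(1\pm\ep_j)\,dy_j^2.
\end{align*}
Together with \eqref{wj} this yields
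\begin{align*}
h_\th\geq\sum_j\Big(\frac{(1+\ep_j)\cos^2\th}{\rho_+^2}+\frac{(1-\ep_j)\sin^2\th}{\rho_-^2}\Big)dy_j^2 .
\end{align*}
Moreover $\rho_\pm^2\leq2(1+|y|^2)$, $h_\th\leq2|dy|^2$ and $(1-\ep_j^2)/w_j\geq1-|\ep_j|$. So (A2) holds with $\de=\frac12(1-\max_j|\ep_j|)$.
\end{proof}

\subsection{Commutation of the Hamiltonians}
We verify (A3) by passing to Jacobi's elliptic coordinates.

\begin{prop}\label{prop-comm}
The data \eqref{Nh} satisfy \emph{(A3)}, and are thus admissible.
\end{prop}

\begin{proof}
The bracket $\{k_\th,k_{\th'}\}$ is real-analytic in all variables, including the $\ep_j$. We may therefore assume that the $\ep_j$ are distinct and non-zero and that $\th,\th'\notin\frac\pi2\mathbb Z$. It also suffices to treat $y$ in some non-empty open set.

Let the index $a$ run through $+,-,1,\dots,d$, and put
\begin{align*}
&\eta_\pm=-1,&&\al_\pm=\mp1,&&\omega_\pm=\pm\tfrac12,&&Y_\pm=\rho_\pm,\\
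&\eta_j=1,&&\al_j=-1/\ep_j,&&\omega_j=\ep_j,&&Y_j=y_j.
\end{align*}
Then $X_a^2=\omega_a(c-\al_a)Y_a^2$ and $\sum_a\eta_a\omega_aY_a^2=0$. It follows that
\begin{align}\label{Phi}
\Phi(\la):=\sum_a\frac{\eta_aX_a^2}{\la-\al_a}
=(c-\la)\sum_a\frac{\eta_a\omega_aY_a^2}{\la-\al_a}.
\end{align}
Let $P_0(\la)=\prod_j(\la-\al_j)$ and $P(\la)=(\la^2-1)P_0(\la)$. Since $\la\Phi(\la)\to-1$ as $\la\to\infty$, we can write
\begin{align*}
\Phi(\la)=-\frac{(\la-c)D(\la)}{P(\la)},
\end{align*}
where $D$ is monic of degree $d$ and its coefficients depend only on $y$.

At $y=0$ we have $D=P_0$, and taking residues in \eqref{Phi} gives
\begin{align*}
D(\al_j)=\ep_jP'(\al_j)\,y_j^2.
\end{align*}
Hence, on the set where all $y_j$ are small and positive, the roots $\la_1,\dots,\la_d$ of $D$ are real and distinct, lie outside $[-1,1]$, differ from the $\al_a$, and form a coordinate system. We work on this set.

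Put $\la_0=c$. The residues of $\Phi$ give
\begin{align*}
\eta_aX_a^2=-\frac{\prod_{k=0}^d(\al_a-\la_k)}{P'(\al_a)},\qquad\text{so}\qquad
2\,dX_a=X_a\sum_{k=0}^d\frac{d\la_k}{\la_k-\al_a}.
\end{align*}
The sum
\begin{align*}
\sum_a\frac{\eta_aX_a^2}{(\la_k-\al_a)(\la_l-\al_a)}
\end{align*}
vanishes for $k\neq l$, because $\Phi(\la_k)=\Phi(\la_l)=0$. For $k=l$ it equals $-\Phi'(\la_k)$. Therefore
\begin{align*}
g_1=\sum_{k=0}^d\frac{\prod_{l\neq k}(\la_k-\la_l)}{4P(\la_k)}\,d\la_k^2 .
\end{align*}
As $dc^2=4(1-c^2)d\th^2$, this says that
\begin{align*}
N_\th^2=\frac{D(c)}{P_0(c)},\qquad
h_\th=\sum_{i=1}^d\frac{(\la_i-c)D'(\la_i)}{4P(\la_i)}\,d\la_i^2 .
\end{align*}

Let $\nu_i$ be the momentum conjugate to $\la_i$, and let
\begin{align*}
\ell_i(c)=\frac{D(c)}{(c-\la_i)D'(\la_i)}
\end{align*}
be the Lagrange polynomials for the nodes $\la_1,\dots,\la_d$. Then
\begin{align*}
P_0(c)\,k_\th=q(c):=\mu D(c)-\sum_{i=1}^d4P(\la_i)\nu_i^2\,\ell_i(c).
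\end{align*}
The coefficient of $c^d$ in the polynomial $q$ is the constant $\mu$, and $q(\la_l)=-4P(\la_l)\nu_l^2$ depends only on $\la_l$ and $\nu_l$. So $\partial q/\partial\la_i$ and $\partial q/\partial\nu_i$ are polynomials of degree at most $d-1$ which vanish at $\la_l$ for all $l\neq i$. They thus have the form $a_i\ell_i$ and $b_i\ell_i$, with $a_i$ and $b_i$ independent of $c$. We conclude that
\begin{align*}
\{q(c),q(c')\}=\sum_{i=1}^d(a_ib_i-b_ia_i)\,\ell_i(c)\ell_i(c')=0.
\end{align*}
The factor $P_0(c)$ is a non-zero constant on $T^*\rr^d$, so (A3) follows.
\end{proof}

\begin{cor}\label{cor-ads}
The manifold $(\rr\times\rr^d,g_1)$ is anti-de Sitter space, and it is timelike wiedersehen with the isometry \eqref{sigma}.
\end{cor}

\begin{proof}
By Proposition \ref{prop-complete} the metric $g_1$ is complete. The local isometry $X$ is therefore a covering of $Q$, cf. \cite[Chapter 7]{oneill}.

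For a future-directed unit timelike vector $v$, the vectors $\ga_v'(\pi)$ and $d\si(v)$ depend continuously on $v$ and have the same image $-dX(v)$ in $TQ$. They agree for $v=\partial_\th$ at $y=0$. The set of all such $v$ is connected, so they agree everywhere. This is (W1). Condition (W2) holds because $R=\mathrm{Id}$.
\end{proof}

\subsection{Curvature}
From now on $g_\psi$ is the metric \eqref{gpsi} formed with the data \eqref{Nh}, and $\psi-1$ is odd and $\pi$-periodic.

The reflections $y_j\mapsto-y_j$ are isometries of $g_\psi$. So the axis $y=0$ is a geodesic, and its proper time is given by $d\tau=\psi\,d\th$. With $u_j=\sqrt{w_j}$, the fields $u_j^{-1}\partial_{y_j}$ form a parallel orthonormal frame of its normal bundle. The Jacobi operator is diagonal in this frame, and we denote its eigenvalues by $R_j(\th)$.

\begin{prop}\label{prop-curv}
With $\chi=1-\psi^{-2}$, and with primes denoting derivatives in $\th$,
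\begin{align}\label{Rj}
2u_ju_j'\,(R_j-1)=\big(\chi\,u_j'^2\big)'.
\end{align}
If some $\ep_j\neq0$ and $\psi\not\equiv1$, then $g_\psi$ does not have constant curvature.
\end{prop}

\begin{proof}
For $m=1$ the expansion of $K_\th$ at $y=p=0$ is
\begin{align*}
K_\th=1+\frac12\sum_j\frac{p_j^2+(1-\ep_j^2)y_j^2}{w_j}+\dots
\end{align*}
We drop the index $j$ and write $\tau$-derivatives as subscripts. The linearisation of \eqref{reduced} along the axis is
\begin{align*}
(u^2y_\tau)_\tau=-(1-\ep^2)u^{-2}y.
\end{align*}
For the orthonormal component $z=uy$ this reads $z_{\tau\tau}+Rz=0$, with
\begin{align*}
R=\frac{1-\ep^2}{u^4}-\frac{u_{\tau\tau}}{u}.
\end{align*}
For $\psi\equiv1$ we know that $R=1$, so $(1-\ep^2)u^{-4}=1+u''/u$. In general
\begin{align*}
u_{\tau\tau}=(1-\chi)u''-\tfrac12\chi'u'.
\end{align*}
Hence $u(R-1)=\chi u''+\frac12\chi'u'$, and multiplication by $2u'$ gives \eqref{Rj}.

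The metric $g_\psi$ is timelike wiedersehen by Proposition \ref{prop-refocus} and Corollary \ref{cor-ads}. If it has constant curvature, then $R_j\equiv1$, since first conjugate points occur at time $\pi$. By \eqref{Rj} the function $\chi u_j'^2$ is then constant, and it vanishes at $\th=0$. If $\ep_j\neq0$, the zeros of $u_j'$ are exactly the points of $\frac\pi2\mathbb Z$. Thus $\chi\equiv0$ and $\psi\equiv1$.
\end{proof}

\begin{rema}
The simplest choice is $\psi=1+a\sin2\th$ with $0<|a|<1$. If $\ep_1=\dots=\ep_d\neq0$, the metric is invariant under $\mathrm O(d)$. If $\ep_2=\dots=\ep_d=0$, the substitution $y_1=s\tilde y_1$, with $s^2=1+y_2^2+\dots+y_d^2$, shows that it is a warped product of hyperbolic space with the two-dimensional member of the family. The examples of the next subsection have no continuous symmetries.
\end{rema}

\subsection{Killing fields}

\begin{prop}\label{prop-killing}
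Let $\ep_1,\dots,\ep_d$ be distinct and non-zero. Suppose that $\psi\equiv1$ near $\th=0$ and that $\psi\not\equiv1$. Then $g_\psi$ has no non-zero Killing field. The same holds for $g_{\tilde\psi}$ whenever $\tilde\psi$ is sufficiently close to $\psi$ in the $C^\infty$ topology.
\end{prop}

\begin{proof}
Let $[-\th_1,\th_1]$ be the maximal interval around $0$ on which $\psi=1$. Since $\psi-1$ is odd and $\pi$-periodic, $0<\th_1<\pi/2$. On the slab $W=\{|\th|<\th_1\}$ we have $g_\psi=g_1$.

By \eqref{Rj} there are values $\th>\th_1$, arbitrarily close to $\th_1$, with $R_1(\th)\neq1$. For fixed $\th$ the curvature tensor is real-analytic in $y$. So on a dense subset of each of these slices it differs from the tensor of constant curvature $-1$. Consequently every point of $\Sigma=\{\th=\th_1\}$ is a limit of points at which the curvature is not $-1$.

Let $Z$ be a Killing field. If $Z$ were transversal to $\Sigma$ at some point, its local flow would move a neighbourhood of that point into $W$, where the curvature is $-1$. This is impossible, so $Z$ is tangent to $\Sigma$. On $W$, and by continuity on $\Sigma$, the field $Z$ is the pull-back of some $B\in\mathfrak{so}(2,d)$, see \ref{sec-ads}.

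Put $c_1=\cos2\th_1$, and let $T$ be the diagonal operator on $\rr^{2,d}$ with the entries $(c_1-\al_a)^{-1}$. These entries are distinct and non-zero. By \eqref{Phi}, the set $X(\Sigma)$ lies in the cone $\langle TX,X\rangle=0$, and its positive multiples contain an open piece of this cone. Tangency of $Z$ implies that
\begin{align*}
2\langle TX,BX\rangle=\langle(TB-BT)X,X\rangle
\end{align*}
vanishes on that piece. The cone is an irreducible quadric, since it has rank $d+2\geq3$. Hence the self-adjoint operator $TB-BT$ equals $\kappa T$ for some $\kappa\in\rr$.

Multiplying by $T^{-1}$ and taking the trace, we get $\kappa=0$. So $B$ commutes with $T$ and is diagonal. Being skew, it vanishes. Thus $Z=0$ on $W$, and therefore everywhere.

Finally, suppose that $\psi_k\to\psi$ and that each $g_{\psi_k}$ has a non-zero Killing field $Z_k$. A Killing field is determined by its $1$-jet at the origin, through a linear ordinary differential equation along rays whose coefficients involve only the connection and the curvature. Normalise the $1$-jets of the $Z_k$ at the origin to have norm one. A subsequence then converges in $C^1$ on compact sets to a non-zero Killing field of $g_\psi$, which is a contradiction.
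\end{proof}

\subsection{The wiedersehen metrics}

\begin{thm}\label{thm-main}
Let $n=d+1\geq2$ and $\ep_1,\dots,\ep_d\in(-1,1)$. Let $\psi$ be a smooth positive function such that $\psi-1$ is odd and $\pi$-periodic, and let $g_\psi$ be the metric on $\rr^n$ given by \eqref{gpsi} and \eqref{Nh}.
\begin{enumerate}
\item The metric $g_\psi$ is geodesically complete and timelike wiedersehen. All future-directed timelike geodesics through $(\th,y)$ meet at $(\th+\pi,-y)$ after proper time $\pi$, and they have no earlier conjugate points.
\item It has non-constant curvature unless $\psi\equiv1$ or all $\ep_j$ vanish.
\item Anti-de Sitter space is a limit, in $C^\infty$ on compact sets, of real-analytic metrics $g_\psi$ without non-zero Killing fields.
\end{enumerate}
\end{thm}

\begin{proof}
The data are admissible by Propositions \ref{prop-coord} and \ref{prop-comm}. So (1) follows from Propositions \ref{prop-complete} and \ref{prop-refocus} and Corollary \ref{cor-ads}. Part (2) is Proposition \ref{prop-curv}.

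For (3), take the $\ep_j$ distinct and non-zero. Choose a smooth, odd, $\pi$-periodic function $\varphi\not\equiv0$ that vanishes near $0$. For small $t>0$, Proposition \ref{prop-killing} applies to $1+t\varphi$. The partial sums of the Fourier series of $\varphi$ are odd, $\pi$-periodic and real-analytic, and they converge to $\varphi$ in $C^\infty$. Replacing $\varphi$ by a sufficiently long partial sum gives a real-analytic metric without Killing fields. Now let $t\to0$.
\end{proof}

The map $X$ identifies $\rr^n/\langle\si\rangle$ with the projective anti-de Sitter space $Q/\{\pm1\}$. Since $\th$ increases along timelike geodesics, we obtain:

\begin{cor}
In every dimension $n\geq2$ the space $Q/\{\pm1\}$ carries complete real-analytic Lorentzian metrics without Killing fields whose timelike geodesics are all simple and closed, of length $\pi$.
\end{cor}

\section{Rigidity under additional assumptions}

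\subsection{A Ricci bound}
The usual index form argument, cf. \cite{besse,oneill}, shows that the examples cannot satisfy the Einstein equation of anti-de Sitter space.

\begin{prop}\label{prop-ricci}
A timelike wiedersehen metric with $\Ric(v,v)\geq d$ for all unit timelike vectors $v$ has constant curvature $-1$.
\end{prop}

\begin{proof}
By (W2) the index form $I(z)=\int_0^\pi\big(|z'|^2-\langle Rz,z\rangle\big)d\tau$ is non-negative on fields that vanish at both ends. For a parallel orthonormal frame $e_1,\dots,e_d$ of the normal bundle,
\begin{align*}
\sum_iI(\sin\tau\,e_i)=\int_0^\pi(d-\tr R)\sin^2\tau\,d\tau\leq0.
\end{align*}
So each $\sin\tau\,e_i$ is a Jacobi field, and $R=\mathrm{Id}$. All timelike planes thus have curvature $-1$. They form an open set of planes, and this determines the curvature tensor.
\end{proof}

\subsection{Other signatures}
Let $S=\{\langle X,X\rangle=1\}$ be the unit quadric in a space with $r+1$ positive and $s$ negative directions, and let $g_0$ be its metric. Every geodesic with $g_0(\ga',\ga')=1$ runs from $X$ to $-X$ in length $\pi$. Up to the sign of the metric, the case $r=1$ is the quadric $Q$. There, by \eqref{Rj}, the choice $\psi=1+t\sin2\th$ changes the curvature already to first order in $t$, provided that some $\ep_j\neq0$. This cannot happen for $r\geq2$.

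We use two known results. By Michel's theorem \cite{michel}, a symmetric $2$-tensor on the round $\rr P^2$ whose integral over every closed geodesic vanishes is a Lie derivative of the metric. By Calabi's theorem \cite{calabi}, see \cite{khavkine} for indefinite signature, a symmetric $2$-tensor on a simply connected space of constant curvature that solves the linearised constant curvature equation is a Lie derivative of the metric.

\begin{prop}\label{prop-inf}
Let $r\geq2$, and let $g_t$ be a smooth deformation of $g_0$ by metrics invariant under $X\mapsto-X$. Suppose that every geodesic with $g_t(\ga',\ga')=1$ runs from $X$ to $-X$ in length $\pi$. Then $\dot g=\partial_tg_t|_{t=0}$ is a Lie derivative of $g_0$.
\end{prop}

\begin{proof}
The first variation of energy with fixed end points gives
\begin{align*}
\int_0^\pi\dot g(\ga',\ga')\,d\tau=0
\end{align*}
along every such geodesic of $g_0$. Each positive definite tangent plane of $S$ is tangent to a totally geodesic round $2$-sphere. By Michel's theorem the restriction of $\dot g$ to this sphere is a Lie derivative, so its Gauss curvature is $1+O(t^2)$. Its second fundamental form for $g_t$ is $O(t)$. The Gauss equation then shows that the given plane has sectional curvature $1+O(t^2)$.

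Let $C$ be the derivative at $t=0$ of the difference between the curvature tensor of $g_t$ and the tensor of constant curvature $1$ formed from $g_t$. It is an algebraic curvature tensor, and $C(v,v',v,v')=0$ for an open set of pairs $(v,v')$. Hence $C=0$. Since $S$ is diffeomorphic to $S^r\times\rr^s$, it is simply connected, and Calabi's theorem applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bauermeister}
F. Bauermeister, \emph{Refocusing spacetimes need not be strongly refocusing}, arXiv:2605.21871.

\bibitem{besse}
A. L. Besse, \emph{Manifolds all of whose geodesics are closed}, Springer, 1978.

\bibitem{calabi}
E. Calabi, \emph{On compact, Riemannian manifolds with constant curvature I}, Proc. Sympos. Pure Math. 3, Amer. Math. Soc., 1961, 155--180.

\bibitem{green}
L. W. Green, \emph{Auf Wiedersehensfl\"achen}, Ann. of Math. 78 (1963), 289--299.

\bibitem{guillemin}
V. Guillemin, \emph{Cosmology in $(2+1)$-dimensions, cyclic models, and deformations of $M_{2,1}$}, Ann. of Math. Stud. 121, Princeton Univ. Press, 1989.

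\bibitem{kalnins}
E. G. Kalnins, \emph{Separation of variables for Riemannian spaces of constant curvature}, Longman, 1986.

\bibitem{khavkine}
I. Khavkine, \emph{The Calabi complex and Killing sheaf cohomology}, J. Geom. Phys. 113 (2017), 131--169.

\bibitem{kiyohara}
K. Kiyohara, \emph{Compact Liouville surfaces}, J. Math. Soc. Japan 43 (1991), 555--591.

\bibitem{michel}
R. Michel, \emph{Probl\`emes d'analyse g\'eom\'etrique li\'es \`a la conjecture de Blaschke}, Bull. Soc. Math. France 101 (1973), 17--69.

\bibitem{mounoud-suhr}
P. Mounoud and S. Suhr, \emph{On spacelike Zoll surfaces with symmetries}, J. Differential Geom. 102 (2016), 243--284.

\bibitem{oneill}
B. O'Neill, \emph{Semi-Riemannian geometry}, Academic Press, 1983.

\bibitem{weinstein}
A. Weinstein, \emph{On the volume of manifolds all of whose geodesics are closed}, J. Differential Geom. 9 (1974), 513--517.

\bibitem{yang}
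C. T. Yang, \emph{Odd-dimensional wiedersehen manifolds are spheres}, J. Differential Geom. 15 (1980), 91--96.

\bibitem{zoll}
O. Zoll, \emph{\"Uber Fl\"achen mit Scharen geschlossener geod\"atischer Linien}, Math. Ann. 57 (1903), 108--133.

\end{thebibliography}

\end{document}
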